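# The sharp dilation factor of the Barvinok–Veomett hierarchy for the traveling salesman polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\le n/2$, Veomett proved that level $k$ of a natural semidefinite hierarchy approximates the $n$-city traveling salesman polytope within a factor $n/k+O(1/n)$. We determine the optimal factor asymptotically at every level. Uniformly for $1\le k\le n$, it is $(1+o(1))\,n/(\lambda_k-2)$, where $\lambda_k$ is the largest zero of a Charlier polynomial. At the first level it is $n/2+O(1)$, which answers a question of Veomett. We also prove that the hierarchy first becomes exact at level $n-\Theta(\sqrt n)$.

## 1. Results

Let $n\ge5$. Let $X\subset\{0,1\}^{\binom n2}$ be the set of tours (Hamiltonian cycles) of $K_n$, and let $T_n=\operatorname{conv}X$. The barycenter $Z$ of $T_n$ has all coordinates equal to $2/(n-1)$. We give $X$ the uniform probability measure and put $\langle p,q\rangle=\mathbb E[pq]$.

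Let $V_k$ be the space of polynomial functions of degree at most $k$ on $X$. Following [V], define
$$Q=\{f\text{ affine}:\ \mathbb Ef=1,\ f\ge0\text{ on }X\},$$
$$P_k=\{f\text{ affine}:\ \mathbb Ef=1,\ \mathbb E[fp^2]\ge0\text{ for all }p\in V_k\}.$$
The set $P_k^\circ=\{z\in\operatorname{aff}X:f(z)\ge0\text{ for all }f\in P_k\}$ is contained in $T_n$. Let $a(n,k)$ be the least $a$ for which the equivalent inclusions
$$P_k-1\subset a(Q-1),\qquad T_n-Z\subset a(P_k^\circ-Z)$$
hold. Directly from the first inclusion,
$$a(n,k)=1-\inf_{f\in P_k}\min_X f.\tag{1}$$
This number is at least $1$ and is nonincreasing in $k$.

**Previous results.** Veomett [V] proved $a(n,k)\le n/k+10/n$ for $n\ge9$ and $k\le n/2$. She asked whether $a(n,1)$ is really of order $n$, or much smaller, perhaps of order $\sqrt n$. The best subsequent result I know is due to Romero and Velasco [RV]. In the same range $k\le n/2$, they bound $a(n,k)$ by an explicit expression in finite sums, which is at most $n/k+10/n$.

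Both results are upper bounds. I know of no earlier lower bound of order $n/k$. Nor do I know an earlier estimate that continues to improve for $k>n/2$, apart from trivial exactness at the last few levels.

**New results.** Let $\lambda_k$ be the largest eigenvalue of the symmetric tridiagonal matrix with diagonal $2,3,\dots,k+2$ and off-diagonal $\sqrt2,\sqrt4,\dots,\sqrt{2k}$. Equivalently, $\lambda_k$ is the largest zero of the Charlier polynomial of degree $k+1$ and parameter $2$. We have
$$\lambda_1-2=2,\qquad\lambda_2-2\approx3.78,\qquad\lambda_3-2\approx5.44,\qquad\lambda_k=k+2\sqrt{2k}+O(k^{1/3}).$$
All implied constants in this paper are absolute.

**Theorem 1.** *Uniformly for $1\le k\le n$,*
$$a(n,k)=\frac{n}{\lambda_k-2}\left(1+O\Big(\frac1{\log n}\Big)\right).$$
*More precisely:*

**(A)** *If $k\le n^{1/8}$, then*
$$\frac n{a(n,k)}=\lambda_k-2+O(k^8/n).$$
*In particular, $a(n,1)=n/2+O(1)$.*

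**(B)** *For every $1\le k\le n$, we have $a(n,k)\le n/k$ and*
$$\min\{n,\ k+\sqrt{2k}\}-O(k^{1/3})\ \le\ \frac n{a(n,k)}\ \le\ k+O\Big(\frac k{\log 2k}\Big).$$

The uniform formula follows from (A) when $k\le n^{1/9}$, and from (B) when $k>n^{1/9}$.

**Theorem 2.** *If $k\ge n-\lceil\sqrt n/2\rceil$, then $P_k^\circ=T_n$. If $1\le k\le n-\mathrm e\sqrt n$, then $P_k^\circ\ne T_n$.*

Sections 3 and 5 prove the upper bounds on $a(n,k)$, and Sections 6 and 7 prove the lower bounds. Section 8 proves Theorem 2. Section 9 shows that a polynomial-size linear program achieves the factor $2+O(1/n)$, for which the hierarchy needs level about $n/2$.

**Sources of ideas.** The construction of $P_k$ is due to Barvinok (see [V, BV]) and is also an instance of Lasserre's measure-based hierarchy [L]. Formula (1) and symmetry reduction appear in [RV]. Extreme zeros of orthogonal polynomials govern this hierarchy on cubes [dKL, SL]. Lemma 4 is in the spirit of approximate orthogonality on high-dimensional expanders [DDFH]. The dimension argument in Section 7 resembles the rank method of [BZ]. Section 8 uses Razmyslov's parity argument for the Nagata–Higman theorem [R]; see [G, §2] for an exposition.

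## 2. Preliminaries

Fix the tour $y=(0,1,\dots,n-1)$, and call the edges outside $y$ *chords*. Put
$$N(x)=|x\cap y|,\qquad \bar N=\mathbb EN=\frac{2n}{n-1},\qquad x^F=\prod_{e\in F}x_e.$$
A *level-$k$ density* is a sum $\sigma$ of squares of elements of $V_k$ with $\mathbb E\sigma=1$.

**Lemma 3.**

(a) *Let $t>0$. If some level-$k$ density satisfies $\mathbb E[x_e\sigma]\le(1-t)\frac2{n-1}$ for every chord $e$, then $a(n,k)\le1/t$.*

(b) *If $\Lambda>\bar N$ and $\mathbb E[Np^2]\le\Lambda\|p\|^2$ for all $p\in V_k$, then*
$$a(n,k)\ge\frac{n-\bar N}{\Lambda-\bar N},\qquad\text{and hence}\qquad\frac n{a(n,k)}\le\frac{n-1}{n-3}(\Lambda-2).$$

*Proof.* (a) Let $f\in P_k$. After relabeling the cities, its minimum on $X$ is attained at $y$. Averaging over the rotations of $y$ preserves this minimum and membership in $P_k$. Using $\sum_e x_e=n$, we can then write
$$f(x)=f(y)+\sum_{e\notin y}c_ex_e,$$
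where $c_e$ depends only on the length of the chord $e$.

Replacing $\{0,1\},\{d,d+1\}$ in $y$ by $\{0,d\},\{1,d+1\}$ gives a tour with exactly two chords, both of length $d$. Minimality of $f(y)$ therefore gives $c_e\ge0$. Since $\frac2{n-1}\sum c_e=1-f(y)$,
$$0\le\mathbb E[f\sigma]\le f(y)+(1-t)(1-f(y)).$$
Thus $f(y)\ge1-1/t$, and (1) applies.

(b) The function $(\Lambda-N)/(\Lambda-\bar N)$ lies in $P_k$. Evaluate it at $y$. ∎

The certificates in [V, RV] make all chord probabilities equal. Part (a) requires only an upper bound on them.

**Counting tours.** Let $F$ be a union of $c\ge 1$ disjoint nontrivial paths with $m<n$ edges in total. Ordering and orienting its components shows that $F$ lies in $2^{c-1}(n-m-1)!$ tours. Hence
$$\mathbb P(F\subset x)=2^c\,\frac{(n-m-1)!}{(n-1)!},\tag{2}$$
which also holds for $F=\emptyset$. Write $d_i$ for the degree of $i$ in $F$. For $m\le n-2$ and $ij\notin F$, (2) gives
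$$\mathbb P(ij\in x\mid F\subset x)=\frac{(2-d_i)(2-d_j)}{2(n-m-1)}\,\mathbf 1[i,j\text{ are not connected in }F].\tag{3}$$

**Charlier polynomials.** Let $\xi$ be Poisson with mean $\theta\in\{\frac12,2\}$. Its orthonormal polynomials satisfy the classical recurrence
$$\xi q_j=\sqrt{\theta(j+1)}\,q_{j+1}+(j+\theta)q_j+\sqrt{\theta j}\,q_{j-1}.$$
For $\theta=2$ this gives
$$\lambda_k=\max_{\deg g\le k}\frac{\mathbb E[\xi g(\xi)^2]}{\mathbb E[g(\xi)^2]}=\max_{s_0^2+\dots+s_k^2=1}\ \sum_{j=0}^k\big(\sqrt2\,s_j+\sqrt{j+1}\,s_{j+1}\big)^2,\tag{4}$$
where $s_{k+1}=0$. In particular, $\lambda_k\le(\sqrt k+\sqrt2)^2$.

Now put $W=\lfloor k^{1/3}\rfloor$, $L=k+2\sqrt{\theta k}$ and $g=W^{-1/2}\sum_{k-W<j\le k}q_j$. In the expansion of $(\xi-L)g$, at most four boundary coefficients are $O(\sqrt{k/W})$. The at most $W$ other nonzero coefficients are $O(\sqrt W)$. Therefore
$$\mathbb E[g(\xi)^2]=1,\qquad\mathbb E[(\xi-L)^2g(\xi)^2]=O(k^{2/3}).\tag{5}$$
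With $\theta=2$, this completes the proof of $\lambda_k=k+2\sqrt{2k}+O(k^{1/3})$.

## 3. Two upper bounds on $a(n,k)$

### The bound $a(n,k)\le n/k$

Let $\sigma$ be the average of $x^F/\mathbb P(F\subset x)$ over the $k$-subsets $F\subset y$. It is a level-$k$ density because $x^F=(x^F)^2$.

Let $ij$ be a chord. The four edges of $y$ at $i$ and $j$ are distinct, so the average of $(2-d_i)(2-d_j)$ over $F$ is $4\frac{(n-k)(n-k-1)}{n(n-1)}$. For $k\le n-2$, (3) gives
$$\mathbb E[x_{ij}\sigma]\le\Big(1-\frac kn\Big)\frac2{n-1}.$$
For $k\ge n-1$ the left side is zero. Apply Lemma 3(a).

### The bound $n/a(n,k)\ge\lambda_k-2-O(k^3/n)$ for $k\le n^{1/8}$

We may assume that $n$ is large. For $m\le2k$, let
$$B_m=\mathbb E\binom Nm=\sum_{F\subset y,\ |F|=m}\mathbb P(F\subset x).$$
All but a fraction $O(m^2/n)$ of these sets $F$ are matchings, and matchings maximize (2). Hence
$$B_m=\frac{2^m}{m!}\big(1+O(m^2/n)\big).\tag{6}$$

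Choose an $m$-subset $F\subset y$ with probability $\mathbb P(F\subset x)/B_m$. This distribution is invariant under rotation, so each $d_i$ has mean exactly $2m/n$. It is also at most twice the uniform distribution. Thus, for a chord $ij$, the event $d_id_j>0$ has probability $O(m^2/n^2)$. Outside this event, (3) equals $(4-2d_i-2d_j)/(2(n-m-1))$. Consequently,
$$\frac{n-1}2\,\mathbb E\Big[x_{ij}\binom Nm\Big]=B_m\Big(1-\frac mn+O(m^2/n^2)\Big).\tag{7}$$

Let $\xi$ be Poisson with mean $2$. Let $g$ attain the maximum in (4), with $\mathbb Eg(\xi)^2=1$. Write $g(z)^2=\sum_{m\le2k}b_m\binom zm$, so that $b_m=\sum_l(-1)^{m-l}\binom ml g(l)^2$. Then
$$\sum_m|b_m|\frac{2^m}{m!}\le\mathrm e^2\sum_lg(l)^2\frac{2^l}{l!}=\mathrm e^4.$$
Since $\mathbb E\binom\xi m=2^m/m!$ and $\mathbb E[(\xi-2)\binom\xi m]=m2^m/m!$, we also have
$$\sum_m b_m\frac{2^m}{m!}=1,\qquad\sum_m mb_m\frac{2^m}{m!}=\lambda_k-2.$$
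Now (6) and (7) give $\mathbb Eg(N)^2=1+O(k^2/n)$ and
$$\mathbb Eg(N)^2-\frac{n-1}2\,\mathbb E[x_{ij}\,g(N)^2]=\frac{\lambda_k-2}n+O(k^3/n^2).$$
Apply Lemma 3(a) to $\sigma=g(N)^2/\mathbb Eg(N)^2$.

## 4. The port model

Give each city $i$ two *ports* $i^+$ and $i^-$. A matching of ports induces a multigraph on the cities. Paths and cycles refer to this multigraph, with loops and double edges counted as cycles.

Let $H_n$ be the set of perfect matchings of the $2n$ ports that induce a single cycle. This makes sense for all $n\ge1$, and $|H_n|=2^{n-1}(n-1)!$. Permuting the cities and exchanging ports within cities acts transitively on $H_n$. For $n\ge3$, each tour has $2^n$ lifts to $H_n$.

A *face* is a subset of an element of $H_n$. A matching with $m<n$ edges is a face exactly when it has no cycle. Contracting the paths of such a face $F$ identifies $\{x\in H_n:x\supset F\}$ with $H_{n-m}$. Under the uniform measure, therefore,
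$$\mathbb P(F\subset x)=\pi_m:=\prod_{l=1}^m\frac1{2(n-l)}.\tag{8}$$

Let $\mathcal V_j$ be the space of functions on $H_n$ of degree at most $j$ in the indicators $x_e$ of pairs of ports. Put $\mathcal V_j=0$ for $j<0$. We use three facts.

* For $0\le j\le n$, the monomials of faces of size exactly $j$ span $\mathcal V_j$, because $\sum_e x_e=n$. Restricting to $\{x\supset F\}\cong H_{n-|F|}$ does not increase degree.
* $V_k$ embeds isometrically in $\mathcal V_k$. Under this embedding $N=\sum_{e\in Y}x_e$, where $Y$ consists of the $4n$ pairs of ports lying over edges of $y$.
* **Locality.** A function that depends only on the edges of $x$ inside a set $U$ of ports has degree at most $\lfloor|U|/2\rfloor$. Indeed, every larger squarefree monomial in those edges vanishes.

## 5. An upper bound on $a(n,k)$ at all levels

We prove $n/a(n,k)\ge\min\{n,k+\sqrt{2k}\}-O(k^{1/3})$. We may assume that $n$ is large. Fix a lift $\hat y\in H_n$ of $y$, and let $\hat N=|x\cap\hat y|$ on $H_n$.

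Consider a random lift of a given tour. Independently at each city, with probability $1/2$ it assigns the same ports as $\hat y$ to the incident edges shared with $y$. Otherwise it disagrees on all of them. So for $\deg g\le k$,
$$\mathbb E[g(\hat N)^2\mid\text{tour }x]=2^{-n}\sum_{R}g\Big(\sum_{ij\in y,\ i,j\in R}x_{ij}\Big)^2,\tag{9}$$
where $R$ runs over all sets of cities. This is a sum of squares from $V_k$.

**The distribution of $\hat N$.** Let $M$ be a face of $H_r$ with $r-2\le|M|\le r$. By (8), the $l$-th binomial moment of $|x\cap M|$ is $\frac{2^{-l}}{l!}(1+O(l^2/r))$. Inclusion–exclusion gives
$$\mathbb P(x\cap M=\emptyset)=\mathrm e^{-1/2}+O(1/r).\tag{10}$$
Inclusion–exclusion also shows that $\mathbb P(x\cap\hat y=F)$ depends only on $|F|$. Let $\xi$ be Poisson with mean $1/2$. Contracting $F$ and using (8) and (10), we get
$$\mathbb P(\hat N=l)=\frac n{n-l}\,\mathbb P(\xi=l)\Big(1+O\Big(\frac1{n-l}\Big)\Big)\qquad(l<n).\tag{11}$$

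**Chord probabilities.** Let $F\subset\hat y$ have $n-r$ edges, and let $e\notin\hat y$ be such that $F\cup\{e\}$ is a face. For $r\ge3$, we can turn $\hat y\cup\{e\}$ into a face by deleting three edges of $\hat y\setminus F$: the two that share a port with $e$, and one more to break a possible cycle. Applying (10) after contracting $F\cup\{e\}$, and again after contracting $F$, gives
$$\mathbb P(e\in x\mid x\cap\hat y=F)\le\frac{1+O(1/r)}{2(r-1)}.$$
For bounded $r\ge2$ this inequality is trivial.

A chord $ij$ has four pairs of ports over it. Each can occur only if two specified edges of $\hat y$ lie outside $F$. Given $\hat N=n-r$, this has probability $\frac{r(r-1)}{n(n-1)}$. So the conditional probability of the chord is at most $\frac2{n-1}\cdot\frac{r+O(1)}n$. Lemma 3(a), applied to the normalization of (9), yields
$$\frac n{a(n,k)}\ge\frac{\mathbb E[\hat Ng(\hat N)^2]}{\mathbb E[g(\hat N)^2]}-O(1).\tag{12}$$

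**Choice of $g$.** Take $g$ from (5) with $\theta=1/2$, so that $L=k+\sqrt{2k}$. Choose an absolute constant $C_0$ so that $s=C_0k^{1/3}$ satisfies $\mathbb E[(\xi-L)^2g(\xi)^2]\le s^2$. Choose a constant $r_0\ge1$ such that the last factor in (11) lies in $[\frac12,2]$ whenever $l\le n-r_0$.

Suppose first that $L+2s\le n-r_0$. Put $L'=L-2s$ and $w=n/(n-L')$. Since $n/(n-l)$ increases with $l$, the inequalities of Chebyshev and Cauchy–Schwarz give
$$\mathbb E[g(\hat N)^2]\ge\frac w2\cdot\frac34,\qquad\mathbb E[(L'-\hat N)_+\,g(\hat N)^2]\le2ws.$$
The quotient in (12) is therefore at least $L-O(s)$, as required.

Otherwise, use the largest level $k'<k$ at which $L+2s\le n-r_0$. At that level $L+2s=n-O(1)$. Monotonicity in $k$ gives $n/a(n,k)\ge n-O(k^{1/3})$.

## 6. The sharp lower bound at low levels

Put $\mathcal W_j=\mathcal V_j\ominus\mathcal V_{j-1}$. For a face $F$, let $\phi_F=x^F/\|x^F\|$.

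**Lemma 4.** *Let $n$ be large, $1\le k\le2n^{1/8}$ and $\eta=k^7/n$. For $0\le j\le k$ and $p\in\mathcal W_j$,*
$$\sum_{|F|=j}\langle p,\phi_F\rangle^2=(1+O(\eta))\|p\|^2.$$

*Proof.* Define $S_jp=\sum_{|F|=j}\langle p,\phi_F\rangle\phi_F$. Let $p\in\mathcal W_j$ and $p'\in\mathcal W_i$, with $i,j\le k$. Put $g(F)=\langle p,\phi_F\rangle$ for $|F|=j$, and $h(F')=\langle p',\phi_{F'}\rangle$ for $|F'|=i$. Steps 1–3 prove
$$\langle S_jp,S_ip'\rangle=\delta_{ij}\sum_Fg(F)h(F)+O(k^6/n)\,\|g\|_{\ell^2}\|h\|_{\ell^2}.\tag{13}$$

*Step 1: expansion.* Write $\partial A$ for the set of ports covered by $A$. We have
$$\langle S_jp,S_ip'\rangle=\sum_{I,A,B}\omega\,\chi\,g(F)h(F'),$$
where $F=I\sqcup A$ and $F'=I\sqcup B$ run over faces of sizes $j$ and $i$. Here $\chi$ is the indicator that $\partial A\cap\partial B=\emptyset$ and $I\cup A\cup B$ has no cycle. The weight $\omega$ depends only on $|I|$, and by (8),
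$$\omega=\frac{\pi_{i+j-|I|}}{\sqrt{\pi_i\pi_j}}\le\big(2(n-2k)\big)^{-(|A|+|B|)/2}.\tag{14}$$

By inclusion–exclusion,
$$\chi=\sum_{A_1,B_1}\ \sum_{U\subset\partial A\cap\partial B}(-1)^{z+|U|}.$$
The outer sum is over $A_1\subset A$ and $B_1\subset B$ such that $\partial A_1\cap\partial B_1=\emptyset$ and every edge of $A_1\cup B_1$ lies on a cycle of $I\cup A_1\cup B_1$. The number of these cycles is $z$.

To check this identity, note that the inner sum vanishes if $A$ and $B$ share a port. If they do not, the pairs $(A_1,B_1)$ correspond bijectively to the sets of cycles of $I\cup A\cup B$.

*Step 2: cancellation.* Fix $(I,A_1,B_1,U)$. The sums over $A$ and over $B$ then factor. Put $J=I\cup A_1$ and $U'=U\setminus\partial A_1$. The sum over $A$ equals $\pi_j^{-1/2}\langle p,\psi\rangle$, where $\psi(x)$ counts the $j$-subsets of $x$ that contain $J$ and cover $U'$.

The function $\psi$ is $x^J$ times a function of the number of edges of $x$ inside $U'$. By locality, its degree is at most $|J|+\lfloor|U'|/2\rfloor$. Since $p\perp\mathcal V_{j-1}$, the sum vanishes unless $|U'|\ge2(j-|J|)$, in which case $U'=\partial(A\setminus A_1)$.

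The same argument applies to $B$. We may therefore keep only the terms with
$$U=\partial(A\setminus A_1)\cup\partial(B\setminus B_1)\subset\partial A\cap\partial B.\tag{15}$$
In particular, $U$ is determined by the other data.

Suppose $B=\emptyset$ in a remaining term. Then $A_1=\emptyset$ because $F$ has no cycle, and (15) forces $A=\emptyset$. The same holds with $A$ and $B$ exchanged. The terms with $A=B=\emptyset$ give the main term of (13).

*Step 3: counting the other terms.* Consider a city met by $F'$ but not by $F$. By (15), it is met by an edge of $B_1$. That edge lies on a cycle of $I\cup A_1\cup B_1$, so both ports of the city are covered by $B_1$.

It follows that $B$ splits into $\beta\ge1$ paths whose end cities are met by $F$ and whose interior cities are not. There are $|B|-\beta$ interior cities. Each path lies wholly inside or wholly outside $B_1$. Symmetrically, $A$ splits into $\alpha\ge1$ paths relative to $F'$.

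Fix $|I|$, $\alpha$ and $\beta$. Given $F$, we count the terms as follows.

* Each path of $A$ is a subpath of $F$. Including the choice of whether it lies in $A_1$, there are at most $2k^2$ possibilities.
* For each path of $B$, choose its end ports, its length, and whether it lies in $B_1$. There are at most $(4k)^2\cdot k\cdot2=32k^3$ possibilities.
* Each interior city of a path of $B$, together with its entry port, has at most $2n$ possibilities.

So each $F$ occurs in at most $(2k^2)^\alpha(32k^3)^\beta(2n)^{|B|-\beta}$ terms. The symmetric bound holds for each $F'$. By Cauchy–Schwarz and (14), these terms contribute at most
$$(1-2k/n)^{-k}\,(32k^5/n)^{(\alpha+\beta)/2}\,\|g\|_{\ell^2}\|h\|_{\ell^2}$$
in absolute value. Summing over $\alpha,\beta\ge1$ and the at most $k$ values of $|I|$ proves (13).

*Step 4: conclusion.* For $p=\sum p_j\in\mathcal V_k$ with $p_j\in\mathcal W_j$, define
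$$Sp=\sum_jS_jp_j,\qquad\langle p,q\rangle_*=\sum_j\langle p_j,S_jq_j\rangle.$$
This form is positive definite, because the $\phi_F$ with $|F|=j$ span $\mathcal V_j$. By (13), $\|Sq\|^2=(1+O(\eta))\|q\|_*^2$. Thus $S$ is injective, so it maps each $\mathcal V_j$ onto itself.

For $p\in\mathcal W_j$ and $q\in\mathcal V_j$, we have $\langle p,Sq\rangle=\langle p,q\rangle_*$. Hence
$$\|p\|=\max_{0\ne q\in\mathcal V_j}\frac{\langle p,Sq\rangle}{\|Sq\|}=(1+O(\eta))\|p\|_*.\qquad∎$$

**Completion of Theorem 1(A).** Let $k\le n^{1/8}$, with $n$ large. For $e\in Y$, put $\mathcal W_j^e=x_e\mathcal V_j\ominus x_e\mathcal V_{j-1}$. Lemma 4, applied to $\{x\ni e\}\cong H_{n-1}$, gives
$$\sum_{F\ni e,\ |F|=j+1}\langle v,\phi_F\rangle^2=(1+O(\eta))\|v\|^2\qquad(v\in\mathcal W_j^e,\ j\le k).\tag{16}$$

Let $p\in\mathcal W_j$. The function $x_ep$ lies in $x_e\mathcal V_j$ and is orthogonal to $x_e\mathcal V_{j-2}$. So
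$$x_ep=u_e(p)+v_e(p),\qquad u_e(p)\in\mathcal W^e_{j-1},\quad v_e(p)\in\mathcal W^e_j.$$
If $F\ni e$ and $|F|=j$, then $\langle u_e(p),\phi_F\rangle=\langle p,\phi_F\rangle$. Each such $F$ is counted for at most $j$ edges $e$. By (16) and Lemma 4,
$$\sum_{e\in Y}\|u_e(p)\|^2\le(1+O(\eta))\,j\,\|p\|^2.\tag{17}$$

Next, $v=v_e(p)$ is orthogonal to $\mathcal V_{j-1}$, since $\langle v,q\rangle=\langle v,x_eq\rangle$. Its projection $w$ onto $\mathcal V_j$ therefore lies in $\mathcal W_j$. For $|F|=j$, the coefficient $\langle v,\phi_F\rangle$ vanishes unless $F\cup\{e\}$ is a face of size $j+1$. In that case it equals $\sqrt{\pi_{j+1}/\pi_j}\,\langle v,\phi_{F\cup\{e\}}\rangle$. Lemma 4 and (16) give
$$\|w\|^2\le\frac{1+O(\eta)}{2n}\|v\|^2.$$
On the other hand, $\|v\|^2=\langle v,p\rangle\le\|w\|\,\|p\|$. Thus $\|v\|^2\le(1+O(\eta))\|p\|^2/(2n)$. Since $|Y|=4n$,
$$\sum_{e\in Y}\|v_e(p)\|^2\le(1+O(\eta))\,2\,\|p\|^2.\tag{18}$$

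Finally, let $p=\sum_{j\le k}p_j$ with $p_j\in\mathcal W_j$, and put $p_{k+1}=0$. By (17), (18), the triangle inequality and (4),
$$\begin{aligned}\mathbb E[Np^2]&=\sum_{j=0}^k\sum_{e\in Y}\|v_e(p_j)+u_e(p_{j+1})\|^2\\&\le(1+O(\eta))\sum_{j=0}^k\big(\sqrt2\,\|p_j\|+\sqrt{j+1}\,\|p_{j+1}\|\big)^2\\&\le\big(\lambda_k+O(k^8/n)\big)\|p\|^2.\end{aligned}$$
Lemma 3(b) gives $n/a(n,k)\le\lambda_k-2+O(k^8/n)$. Together with Section 3, this proves (A). ∎

## 7. A lower bound at all levels

Let $e,f$ be distinct edges of $x\in H_n$. Since $|H_2|=2$, exactly one other matching of their four ports gives an element of $H_n$. Call that element $x^{ef}$, the *switch* of $e$ and $f$.

**Lemma 5.** *For $p\in\mathcal V_d$,*
$$\mathbb E\sum_{\{e,f\}\subset x}\big(p(x)-p(x^{ef})\big)^2\le4nd\,\|p\|^2.$$

*Proof.* Generate $x$ by placing the cities, with random orientations, at $n$ positions on a circle in uniformly random order. The edges of $x$ occupy the gaps, which we index by $\mathbb Z_n$. Switching the edges in gaps $s$ and $t$ amounts to reversing an arc between them.

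Fix $c\in\mathbb Z_n$. The pairs of distinct gaps with $s+t=c$ are all exchanged by one reflection of the circle, so their arcs can be chosen concentric. The corresponding reversals commute. Each switches the edges on its own four ports and leaves all other edges unchanged.

Each orbit of these reversals is thus a Boolean cube, on which every variable $x_e$ depends on at most one coordinate. So $p$ has degree at most $d$ on the cube. Writing $\tau_l$ for the reversals, Fourier expansion on the cube gives
$$\sum_l\mathbb E(p-p\circ\tau_l)^2=4\sum_S|S|\,\hat p(S)^2\le4d\,\mathbb Ep^2.$$
Average over the orbits and sum over $c$. ∎

Fix a lift $\hat y$ of $y$. As a graph on the ports, $x\cup\hat y$ is a disjoint union of alternating cycles. Let $c_\ell(x)$ count those containing exactly $\ell$ edges of $x$, where a common edge counts as a cycle with $\ell=1$. Then $c_\ell\in\mathcal V_\ell$.

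Call $F\subset\hat y$ *closed in $x$* if $x$ matches the ports of $F$ among themselves. Let $D_m(x)$ be the number of closed sets of size $m$.

**Lemma 6.** *For $m\ge1$ and $p\in\mathcal V_m$, we have $\mathbb E[D_mp^2]\le(2\mathrm e^{50})^m\|p\|^2$.*

*Proof.* We first show that, for $d\ge1$ and all $\ell$,
$$\mathbb E[c_\ell q^2]\le25d\,\|q\|^2\qquad(q\in\mathcal V_d).\tag{19}$$
This is trivial for $\ell\ge n$. For $\ell<n$, consider the triples $(x,e,f)$ in which $e\in x$ lies on an alternating $\ell$-cycle and $f\in x$ lies off that cycle. Each $x$ has $\ell(n-\ell)c_\ell(x)\ge(n-1)c_\ell(x)$ such triples.

In $x'=x^{ef}$, the alternating cycles of $e$ and $f$ are merged. The $\ell$ edges of $\hat y$ from the cycle of $e$ are consecutive on the merged cycle. This arc and $x'$ determine the triple, so each $x'$ arises at most $n$ times.

Sum the inequality $q(x)^2\le2(q(x)-q(x'))^2+2q(x')^2$ over all triples. Each unordered pair $\{e,f\}\subset x$ occurs at most twice, so Lemma 5 gives
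$$(n-1)\,\mathbb E[c_\ell q^2]\le(16d+2)\,n\,\|q\|^2.$$
This implies (19).

By (19), multiplication by $c_\ell$ followed by projection onto $\mathcal V_{2m}$ is a positive semidefinite operator on $\mathcal V_{2m}$ of norm at most $50m$. Hence $\|c_\ell q\|\le50m\|q\|$ for $q\in\mathcal V_{2m-\ell}$.

Closed sets correspond to unions of alternating cycles, so
$$D_m\le\sum_{\sum\ell b_\ell=m}\ \prod_\ell\frac{c_\ell^{\,b_\ell}}{b_\ell!}.$$
Multiplying $p$ successively by the factors of one such product never leaves $\mathcal V_{2m}$. Therefore $\mathbb E[D_mp^2]/\|p\|^2$ is at most the coefficient of $z^m$ in $\exp\big(50mz/(1-z)\big)$. Evaluating at $z=1/2$ bounds this coefficient by $2^m\mathrm e^{50m}$. ∎

**Lemma 7.** *Let $k<m<n$ and $C=16\mathrm e^{50}$. For $p\in\mathcal V_k$,*
$$\mathbb E\Big[\binom Nmp^2\Big]\le\frac{C^m}{(m-k-1)!}\,\|p\|^2.$$

*Proof.* On $H_m$, the functions of degree at most $k$ form a space of dimension at most $\binom mk|H_m|/|H_{m-k}|$, the number of faces of size $k$. By transitivity, the sum of the squares of an orthonormal basis of this space is a constant function. Cauchy–Schwarz then gives, for every such function $q$ and every $x\in H_m$,
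$$q(x)^2\le\delta\sum_{x'\in H_m}q(x')^2,\qquad\delta=\frac{\binom mk}{|H_{m-k}|}\le\frac{2^m}{(m-k-1)!}.\tag{20}$$

Fix an $m$-subset $F\subset\hat y$. For each $x\supset F$ in $H_n$, apply (20) to the restriction of $p$ to $\{x':x'\supset x\setminus F\}\cong H_m$. These sets are disjoint for distinct $x$, and $F$ is closed in all their elements. Thus
$$\mathbb E[x^Fp^2]\le\delta\,\mathbb E\big[\mathbf 1[F\text{ closed}]\,p^2\big].$$
Summing over $F$ gives
$$\mathbb E\Big[\binom{|x\cap\hat y|}mp^2\Big]\le\delta\,\mathbb E[D_mp^2].$$

An $m$-subset of $x\cap Y$ meets at most $2m$ cities, so it is contained in at least a fraction $4^{-m}$ of the lifts $\hat y$. Hence $\binom Nm$ is at most $4^m$ times the average of $\binom{|x\cap\hat y|}m$ over $\hat y$. Now apply Lemma 6. ∎

**Completion of Theorem 1(B).** Take $m=k+1+\lceil3(\log C)\,k/\log k\rceil$. When $k$ exceeds an absolute constant, we have $m\le2k$ and $(m-k-1)!\ge C^m$.

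If $m\ge n$, then $n/a(n,k)\le m$ trivially. Otherwise, Lemma 7 and the inequality $N\le m-1+\binom Nm$ give $\mathbb E[Np^2]\le m\|p\|^2$ for $p\in V_k$. Lemma 3(b) yields
$$\frac n{a(n,k)}\le\frac{n-1}{n-3}(m-2)\le m=k+O(k/\log k).$$
Bounded $k$ is covered by monotonicity. Together with Sections 3 and 5, this proves (B), and hence Theorem 1. ∎

## 8. Proof of Theorem 2

First, $a(n,k)=1$ if and only if $V_k=\mathbb R^X$. Indeed, if $V_k$ contains the indicator of every tour, then $P_k=Q$. Otherwise, by symmetry, it does not contain the indicator of $y$. The maximum of $\mathbb E[Np^2]$ on the unit sphere of $V_k$ is then less than $n$, and Lemma 3(b) gives $a(n,k)>1$.

Put $r=n-k$.

**Inexactness for $r\ge\mathrm e\sqrt n$.** The space $V_k$ is spanned by the monomials of the $k$-edge subsets of tours. Each such subset lies in at least $(r-1)!$ tours. Double counting and Stirling's formula give
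$$\frac{\dim V_k}{|X|}\le\frac{\binom nr}{(r-1)!}\le\frac{r\,n^r}{(r!)^2}\le\frac1{2\pi}\Big(\frac{\mathrm e^2n}{r^2}\Big)^r<1.$$

**Exactness for $r=\lceil\sqrt n/2\rceil$.** Let $f:X\to\mathbb R$ be orthogonal to $V_k$. We show that $f=0$.

Averaging a port monomial over the lifts of a tour gives a constant multiple of the underlying edge monomial. So the lift of $f$ to $H_n$ is orthogonal to $\mathcal V_k$.

To a permutation $\tau$ of the cities, associate the matching with edges $\{i^+,\tau(i)^-\}$. It belongs to $H_n$ exactly when $\tau$ is an $n$-cycle. In that case let $\varphi(\tau)$ be the value of $f$ on its tour. Otherwise let $\varphi(\tau)=0$.

Let $R$ be any set of $s=2r-1$ cities. Let $U$ consist of all ports except the $i^+$ with $i\in R$, so that $|U|=2k+1$. Fix any permutation $\tau$, and consider the event that the edges of $x$ inside $U$ are exactly the $\{i^+,\tau(i)^-\}$ with $i\notin R$. By locality, its indicator lies in $\mathcal V_k$.

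On this event, the $s$ remaining minus ports must be matched to the $s$ plus ports outside $U$. The event therefore consists precisely of the $n$-cycles in the coset $\tau\operatorname{Sym}(R)$. Orthogonality gives the first of the identities
$$\sum_{\rho\in\operatorname{Sym}(R)}\varphi(\tau\rho)=0,\qquad\sum_{\rho\in\operatorname{Sym}(R)}\operatorname{sgn}(\rho)\,\varphi(\tau\rho)=0.$$
The second follows from the first because all $n$-cycles have the same sign.

These identities hold for all $R$ and $\tau$, so they also hold for all right translates of $\varphi$. Thus the module spanned by these translates contains neither the trivial nor the sign representation of $\operatorname{Sym}(R)$.

However, $n>4(r-1)^2=(s-1)^2$, so every Young diagram with $n$ cells has a row or a column of length at least $s$. By the branching rule, every irreducible representation of the symmetric group on $n$ letters contains the trivial or the sign representation of $\operatorname{Sym}(R)$. The module is therefore zero, and $f=0$. ∎

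## 9. Comparison with linear programming

The lower bounds in Theorem 1 are specific to this hierarchy. The polynomial-size linear lifts in [BV, Theorem 4.6] and [V2] achieve the factor $\varepsilon n$, but a constant factor is possible. The short argument below uses Wolsey's idea of halving a Held–Karp point [W], and may be known to specialists.

Let $\mathrm{HK}_n\supset T_n$ be the Held–Karp polytope. It consists of the vectors $h\ge0$ with all degrees equal to $2$ and with total weight at most $|S|-1$ inside each nonempty proper set $S$ of cities. It has a standard polynomial-size flow formulation.

**Proposition 8.** $\ \mathrm{HK}_n-Z\subset\frac{2n}{n-2}(T_n-Z)$.

*Proof.* By Edmonds' theorem [E], a nonnegative vector is a convex combination of matchings if its degrees are at most $1$ and its weight inside each odd set $S$ is at most $(|S|-1)/2$. For $h\in\mathrm{HK}_n$, the vector $\frac{\lfloor n/2\rfloor}nh$ satisfies these conditions and has total weight $\lfloor n/2\rfloor$. It is therefore the mean of a random maximum matching $M$. If $n$ is odd, each city is missed with probability $1/n$.

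Extend $M$ to a uniformly random tour. By (3), the mean of this tour is $Z+\theta(h-Z)$, where $\theta=\frac{n-3}{2(n-2)}$ for even $n$ and $\theta=\frac{n-2}{2n}$ for odd $n$. In both cases $\theta\ge\frac{n-2}{2n}$. ∎

**What remains open.** For $k>n^{1/8}$, Theorem 1 determines the leading term of $n/a(n,k)$ but not the second-order term. I expect that the error $O(k/\log 2k)$ can be replaced by $O(\sqrt k)$. The constant of $\sqrt n$ in Theorem 2 is also undetermined.
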